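\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thmintro}{Theorem \ref{main}}
\newtheorem*{Corintro}{Corollary \ref{moduli}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}

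\begin{document}
\title{Semistable Lie algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$. The Lie brackets on $k^n$ form a cone on which $\SL_n$ acts. Over $\bC$, Lauret showed that the nonzero closed orbits in this cone are those of the semisimple Lie algebras. In this paper we determine the semistable points and the closed orbits for every $p>3$. The null cone consists of the Lie algebras that contain a sandwich, and the projective quotient is homeomorphic to a disjoint union of finite quotients of Grassmannians.

For every $p$, including $2$ and $3$, we determine the closed orbits that lift to characteristic zero. As a consequence we find the smallest discriminant of a Lie ring of each semisimple type.
\end{abstract}

\tableofcontents

\section{Introduction}

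Let $k$ be an algebraically closed field of characteristic $p$, and let $L$ be a Lie algebra of dimension $n$ over $k$. Its bracket is a vector $\mu\in\Lambda^2L^*\otimes L$. We call $L$ \textit{semistable} if zero is not in the closure of the $\SL(L)$-orbit of $\mu$, and \textit{polystable} if this orbit is closed and nonzero. Thus $L$ is semistable when some non-constant homogeneous invariant of the structure constants does not vanish on it.

One such invariant is the discriminant of the Killing form. Over $\bC$ no other is needed: using the moment map, Lauret proved that the polystable Lie algebras are exactly the semisimple ones (\cite{Lauret}). In particular, the projective quotient $M_n$ of the variety of Lie algebras by $\SL_n$ is a finite set. In characteristic $p$, the Lie algebras with nondegenerate Killing form have been classified (see \cite{Seligman} for $p>3$ and \cite{Vasiu} in general). But the Killing form now vanishes on many simple Lie algebras, classical ones among them, and there is no moment map. To our knowledge, the problem of determining the semistable Lie algebras has not been solved in any positive characteristic.

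In this paper we solve it for all $p>3$. Semisimplicity is no longer the right condition, and $M_n$ need not be finite:

\begin{Corintro}
Let $p>3$. Then $M_n$ is homeomorphic to an explicit disjoint union of quotients of Grassmannians by finite groups. The smallest $n$ for which $M_n$ is infinite is $2p^2-3$, and $\dim M_n$ is unbounded.
\end{Corintro}

To state the classification we need two definitions. A \textit{sandwich} in $L$ is a nonzero element $c$ such that $(\ad c)^2=0$ and $[[c,x],[c,y]]=0$ for all $x,y\in L$. The second condition follows from the first when $p\neq2$. For a root system $\Phi$, we write $\fg_\Phi$ for the Lie algebra of the adjoint group of type $\Phi$ over $k$, and $\fg_\Phi'$ for its derived algebra.

\begin{Thmintro}
Let $p>3$. For a nonzero Lie algebra $L$ over $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is polystable;
\item[(b)] $L$ is semistable;
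\item[(c)] $L$ contains no sandwich;
\item[(d)] $L$ is isomorphic to a Lie algebra between $\fg_\Phi'$ and $\fg_\Phi$ for some $\Phi$.
\end{enumerate}
\end{Thmintro}

The equivalence of (c) and (d) is not ours. It is Premet's solution of a conjecture of Kostrikin (\cite{Premet1,Premet2}), and we use it in the proof. Our contribution is to identify these conditions with (a) and (b). The theorem may be read as a form of Cartan's criterion in characteristic $p$: the locus of Lie algebras with a sandwich is cut out by invariants.

The arguments that connect stability with (c) and (d) work in every characteristic. By applying them to the special fibers of lattices, we find the polystable reduction of each semisimple Lie algebra of characteristic zero at every prime (Theorem \ref{lattices}). It is $\fg_\Phi$, except that a correction is needed when $p=2$ and $\Phi$ has a component of type $B_\ell$ with $\ell\geq1$. This tells us which points of $M_n$ lift to characteristic zero (Corollary \ref{lifting}). It also gives a sharp divisibility for the discriminant of an arbitrary Lie ring of semisimple type (Corollary \ref{discriminant}).

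We do not classify all semistable Lie algebras for $p=2$ or $3$. We show that the list in (d) is incomplete for both primes and that (b) and (c) are not equivalent for $p=2$. Their equivalence for $p=3$ remains open.

\textbf{Structure of the paper.} In Section \ref{sec-weights} we express stability in terms of weighted bases and derive a criterion for polystability from Kempf's theorem. In Section \ref{sec-class} we show that a sandwich forces instability, prove Theorem \ref{main}, and describe $M_n$. Section \ref{sec-lattices} compares characteristic zero with characteristic $p$. In Section \ref{sec-examples} we give examples in characteristics $2$ and $3$.

\textbf{Conventions and notation.} Lie algebras are finite-dimensional. \textit{Unstable} means not semistable. The group $\GL(L)$ acts on brackets by $(g\mu)(x,y)=g\mu(g^{-1}x,g^{-1}y)$. We use freely that the closure of an $\SL(L)$-orbit contains exactly one closed orbit.

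Root systems are reduced but may be reducible, and we regard $A_1$ as $B_1$ and $C_2$ as $B_2$. We write $Q$ for the root lattice, $Q^\vee$ for the coroot lattice, and $P^\vee=\Hom(Q,\bZ)$. We fix Chevalley root vectors $e_\alpha$ and let
\[
\fg_\bZ=P^\vee\oplus\bigoplus_{\alpha\in\Phi}\bZ e_\alpha ,
\]
so that $\fg_\Phi=\fg_\bZ\otimes k$. Here $[h,e_\alpha]=\langle\alpha,h\rangle e_\alpha$ and $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. If $\alpha+\beta\in\Phi$, then $[e_\alpha,e_\beta]=N_{\alpha\beta}e_{\alpha+\beta}$ with $1\leq|N_{\alpha\beta}|\leq3$. The Chevalley involution is the automorphism $h\mapsto-h$, $e_\alpha\mapsto-e_{-\alpha}$.

\section{Weighted bases and stability}\label{sec-weights}

In this section the characteristic of $k$ is arbitrary. Let $x_1,\dots,x_n$ be a basis of $L$, and write $[x_i,x_j]=\sum_lc_{ij}^lx_l$. We call real numbers $a_1,\dots,a_n$ \textit{admissible weights} for this basis if
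\[
a_l\geq a_i+a_j\quad\text{whenever }c_{ij}^l\neq0 .
\]
Equivalently, the spaces $L_{\geq a}=\langle x_i\mid a_i\geq a\rangle$ satisfy $[L_{\geq a},L_{\geq b}]\subset L_{\geq a+b}$. The associated graded Lie algebra $\gr L$ is obtained by keeping the constants $c_{ij}^l$ with $a_l=a_i+a_j$ and replacing the others by zero.

If the $a_i$ are integers, the one-parameter subgroup $\lambda(t)x_i=t^{a_i}x_i$ multiplies $c_{ij}^l$ by $t^{a_l-a_i-a_j}$. Hence $\lim_{t\to0}\lambda(t)\mu$ exists if and only if the weights are admissible, and in that case the limit is the bracket of $\gr L$.

\begin{Lemma}\label{weights}
Let $a_1,\dots,a_n$ be admissible weights for a basis of $L$.
\begin{enumerate}
\item[(a)] If $\sum a_i>0$, then $L$ is unstable.
\item[(b)] If $\sum a_i=0$, then the bracket of $\gr L$ lies in the closure of $\SL(L)\mu$.
\end{enumerate}
\end{Lemma}

\textbf{Proof.}
A finite system of homogeneous linear equations and strict inequalities with integer coefficients has an integer solution if it has a real one. In case (b) we can therefore replace the $a_i$ by admissible integer weights with sum zero and the same $\gr L$. The corresponding $\lambda$ takes values in $\SL(L)$, which proves (b).

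In case (a), let $\ov a>0$ be the mean of the $a_i$, and put $b_i=a_i-\ov a$. Then $\sum b_i=0$, and $b_l-b_i-b_j\geq\ov a>0$ whenever $c_{ij}^l\neq0$. Replacing the $b_i$ by integers as before, we obtain a one-parameter subgroup of $\SL(L)$ that takes $\mu$ to zero. \qed

\medskip
To prove that an orbit is closed we use Kempf's theorem (\cite[Theorem 3.4 and Corollary 3.5]{Kempf}) in the following form. Let $v$ be a vector in a representation of $\SL_n$ whose orbit is not closed. Then there is a parabolic subgroup $P(v)$ with these properties:
\begin{itemize}
\item $P(v)$ is the parabolic subgroup of a nontrivial one-parameter subgroup $\lambda$ for which $\lim_{t\to0}\lambda(t)v$ exists and has closed orbit;
\item $P(gv)=gP(v)g^{-1}$ for $g\in\SL_n(k)$.
\end{itemize}
Kempf's construction commutes with equivariant automorphisms of the representation, so $P(zv)=P(v)$ for $z\in k^\times$. The idea of deducing closedness from symmetry is also Kempf's. See \cite{DM} for other uses of it in positive characteristic.

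\begin{Lemma}\label{kempf}
Let $L\neq0$. Suppose that no nonzero $\Aut(L)$-stable subalgebra of $L$ consists of $\ad$-nilpotent elements. Then $L$ is polystable.
\end{Lemma}

\textbf{Proof.}
The hypothesis implies $\mu\neq0$. Suppose that the orbit of $\mu$ is not closed, and let $\lambda$ be as in Kempf's theorem. Its weights are admissible, have sum zero, and are not all zero. Thus the span $N$ of the weight vectors of positive weight is a nonzero subalgebra. For $x\in N$ the operator $\ad x$ raises the filtration, so it is nilpotent. Moreover $N$ is a term of the flag defining $P(\mu)$.

Let $g\in\Aut(L)$, and write $g=zg_1$ with $z\in k^\times$ and $g_1\in\SL(L)$. Then $g_1\mu=z\mu$, so $g_1P(\mu)g_1^{-1}=P(\mu)$. A parabolic subgroup is its own normalizer, so $g_1\in P(\mu)$. Hence $gN=N$, contrary to the hypothesis. \qed

\section{Sandwiches and the classification}\label{sec-class}

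\subsection{Unstable Lie algebras}

A sandwich defines a three-step filtration. The weights of this filtration have sum zero, so it does not destabilize $L$ by itself. However, the sandwich becomes central in the associated graded algebra, and this is enough.

\begin{Prop}\label{sandwich}
In every characteristic, a Lie algebra that contains a sandwich is unstable.
\end{Prop}

\textbf{Proof.}
First suppose that $L$ has a nonzero central element. Extend it to a basis, give it weight $1$, and give the other basis vectors weight $0$. These weights are admissible, so $L$ is unstable by Lemma \ref{weights}(a).

Now let $c$ be any sandwich, and put $A=\ad c$. We have $\im A\subset\ker A$ and $c\in\ker A$. Choose a basis of $L$ that contains $c$ and is adapted to these two subspaces. Give a basis vector weight $1$ if it lies in $\im A$, weight $0$ if it lies in $\ker A$ but not in $\im A$, and weight $-1$ otherwise. The sum of the weights is
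\[
\dim\im A-\dim(L/\ker A)=0 .
\]
Admissibility amounts to four inclusions.
\begin{itemize}
\item $[\im A,\im A]=0$, by the definition of a sandwich.
\item $[\ker A,\ker A]\subset\ker A$, because $A$ is a derivation.
\item $[\im A,\ker A]\subset\im A$, because $[Ax,y]=A[x,y]$ when $Ay=0$.
\item $[\im A,L]\subset\ker A$, because $A[Ax,y]=[A^2x,y]+[Ax,Ay]=0$.
\end{itemize}

Let $x$ be a basis vector. If $x$ has weight $0$ or $1$, then $[c,x]=0$. If $x$ has weight $-1$, then the weights of $c$ and $x$ have sum at most $0$, whereas $[c,x]\in L_{\geq1}$. Thus $c$ is central in $\gr L$, and $\gr L$ is unstable by the first paragraph. By Lemma \ref{weights}(b) its bracket lies in the orbit closure of $\mu$. This closure therefore contains zero. \qed

\begin{Rem}\label{abelian}
Every nonzero element of an abelian ideal is a sandwich. Hence a semistable Lie algebra has no nonzero abelian ideal.
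\end{Rem}

\subsection{Closed orbits}

\begin{Prop}\label{roots}
Let the characteristic be arbitrary, and let a torus $T$ act by automorphisms on $L\neq0$, with weight spaces $L_\alpha$. Suppose that
\begin{enumerate}
\item[(i)] $\dim L_\alpha=1$ for each weight $\alpha\neq0$;
\item[(ii)] for each weight $\alpha\neq0$, some automorphism of $L$ takes $L_\alpha$ to $L_{-\alpha}$, and $[L_\alpha,L_{-\alpha}]\neq0$;
\item[(iii)] no nonzero element of $L_0$ is $\ad$-nilpotent.
\end{enumerate}
Then $L$ is polystable.
\end{Prop}

\textbf{Proof.}
Let $N$ be an $\Aut(L)$-stable subalgebra consisting of $\ad$-nilpotent elements. It is the sum of its $T$-weight spaces, and $N\cap L_0=0$ by (iii). If $N\neq0$, then $N$ contains some $L_\alpha$ with $\alpha\neq0$, by (i). By (ii) it contains $L_{-\alpha}$, and hence also the nonzero subspace $[L_\alpha,L_{-\alpha}]$ of $L_0$. This is a contradiction, so Lemma \ref{kempf} applies. \qed

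\medskip
To apply this to $\fg_\Phi$ we must know when a coroot vanishes in $P^\vee\otimes k$. Since $\langle\alpha,\alpha^\vee\rangle=2$, this happens only if $p=2$ and $\alpha^\vee\in2P^\vee$. Let us call a root \textit{even} if $\alpha^\vee\in2P^\vee$. A simple root $\alpha$ is even exactly when $\langle\beta,\alpha^\vee\rangle=-2$ for every neighbor $\beta$ in the Dynkin diagram. So the even roots are the short roots of the components of type $B_\ell$ with $\ell\geq1$, where both roots of $B_1$ count as short.

\subsection{Semistable Lie algebras}

For the rest of this section we assume $p>3$. We recall the structure of the classical Lie algebras (\cite{Seligman,Steinberg,Hogeweij}). The algebra $\fg_\Phi'$ is spanned by the $e_\alpha$ and the $\alpha^\vee$. It is a direct sum of simple Lie algebras, one for each component of $\Phi$, and the simple Lie algebras obtained in this way are called \textit{classical}. We have
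\begin{equation}\label{classical}
\Der(\fg_\Phi')=\fg_\Phi,\qquad\Aut(\fg_\Phi')=G_\Phi(k)\rtimes\Gamma_\Phi ,
\end{equation}
where $G_\Phi$ is the adjoint group and $\Gamma_\Phi$ is the automorphism group of the Dynkin diagram. The algebra $\fg_\Phi'$ determines $\Phi$. Finally,
\[
\fg_\Phi/\fg_\Phi'=(P^\vee/Q^\vee)\otimes k ,
\]
and the dimension $m(\Phi)$ of this space is the number of components of type $A_\ell$ with $p\mid\ell+1$.

Premet's theorem says that, for $p>3$, a Lie algebra $L$ has no nonzero element $c$ with $(\ad c)^2=0$ if and only if $\ad S\subset L\subset\Der S$ for some direct sum $S$ of classical simple Lie algebras. It is proved in \cite{Premet1} for $p>5$ and in \cite{Premet2} for $p=5$; see also the survey \cite{PS}.

\begin{Thm}\label{main}
Let $p>3$. For a nonzero Lie algebra $L$ over $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is polystable;
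\item[(b)] $L$ is semistable;
\item[(c)] $L$ contains no sandwich;
\item[(d)] $L$ is isomorphic to a Lie algebra between $\fg_\Phi'$ and $\fg_\Phi$ for some $\Phi$.
\end{enumerate}
\end{Thm}

\textbf{Proof.}
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{sandwich}. Premet's theorem and (\ref{classical}) show that (c) implies (d).

Assume (d). Then $L=L_0\oplus\bigoplus_\alpha ke_\alpha$ for a subspace $L_0$ of $P^\vee\otimes k$. The torus with character group $Q$ acts on $L$ with these weight spaces, and the Chevalley involution preserves $L$. Since $p\neq2$, we have $[e_\alpha,e_{-\alpha}]\neq0$. If $h\in L_0$ is $\ad$-nilpotent, then $\langle\alpha,h\rangle=0$ for every simple root $\alpha$. The simple roots form a basis of the dual of $P^\vee\otimes k$, so $h=0$. Now (a) follows from Proposition \ref{roots}. \qed

\begin{Rem}
The simple Lie algebras of Cartan and Melikyan type are therefore unstable. In characteristic zero, Remark \ref{abelian} and Proposition \ref{roots} recover Lauret's theorem without the moment map.
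\end{Rem}

\subsection{The quotient variety}

Let $\mathcal L_n$ be the reduced cone of Lie brackets on $k^n$, and let $M_n$ be the GIT quotient of its projectivization by $\SL_n$. It is a projective variety. Scalar matrices act on brackets by scaling, so the points of $M_n$ correspond to the isomorphism classes of polystable Lie algebras of dimension $n$. We write $\Gr^j(\Phi)$ for the Grassmannian of subspaces of codimension $j$ in $\fg_\Phi/\fg_\Phi'$.

\begin{Cor}\label{moduli}
Let $p>3$. There is a morphism
\[
\coprod_{(\Phi,j)}\Gr^j(\Phi)/\Gamma_\Phi\longrightarrow M_n
\]
that is a homeomorphism. The union is over the pairs with $0\leq j\leq m(\Phi)$ and $\dim\fg_\Phi=n+j$. The smallest $n$ for which $M_n$ is infinite is $2p^2-3$, and $\dim M_n$ is unbounded.
\end{Cor}

\textbf{Proof.}
The inverse images in $\fg_\Phi$ of the subspaces in $\Gr^j(\Phi)$ form a vector bundle of polystable Lie algebras of rank $n$. Local trivializations of this bundle give morphisms to $M_n$ that agree on overlaps. By Theorem \ref{main}, the resulting morphisms $\Gr^j(\Phi)\to M_n$ are jointly surjective.

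Let $\varphi:L_1\to L_2$ be an isomorphism between two algebras in these families. Their derived algebras are of the form $\fg_\Phi'$, so they belong to the same pair $(\Phi,j)$. Let $\psi$ be the restriction of $\varphi$ to $\fg_\Phi'$. On $\fg_\Phi'$ we have $\ad\varphi(x)=\psi(\ad x)\psi^{-1}$. Thus $L_1$ and $L_2$ are isomorphic if and only if they are conjugate under $\Aut(\fg_\Phi')$ inside $\Der(\fg_\Phi')$. The group $G_\Phi$ acts trivially on $\fg_\Phi/\fg_\Phi'$, because a maximal torus does and its conjugates generate $G_\Phi$. By (\ref{classical}), the fibers of our map are therefore the $\Gamma_\Phi$-orbits. A bijective morphism of projective varieties is a homeomorphism.

The component indexed by $(\Phi,j)$ has dimension $j(m(\Phi)-j)$. If this is positive, then $m(\Phi)\geq2$ and $n>\dim\fg_\Phi'\geq2(p^2-2)$. The value $n=2p^2-3$ is attained by the family
\[
\mathfrak{psl}_p\oplus\mathfrak{psl}_p\subsetneq L\subsetneq\mathfrak{pgl}_p\oplus\mathfrak{pgl}_p .
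\]
Taking $\Phi$ to be a sum of $2j$ copies of $A_{p-1}$ gives a component of dimension $j^2$. \qed

\medskip
One can also let three independent copies of $\SL_n$ act on the structure tensor $\mu\in L^*\otimes L^*\otimes L$. The instability of such tensors for non-semisimple associative algebras is studied in \cite{BCCGU}. For Lie algebras we obtain the following.

\begin{Cor}\label{tensor}
Let $p>3$ and $L\neq0$. The structure tensor of $L$ is semistable for $\SL_n^3$ if and only if $L$ is a direct sum of classical simple Lie algebras.
\end{Cor}

\textbf{Proof.}
Suppose the tensor is semistable. Then it is semistable for the diagonally acting $\SL(L)$, so $\fg_\Phi'\subset L\subset\fg_\Phi$. It lies in $L^*\otimes L^*\otimes[L,L]$, and it is semistable for the third factor. Hence $L=[L,L]=\fg_\Phi'$.

Conversely, let $L=\fg_\Phi'=\bigoplus S_i$ with the $S_i$ simple, and suppose the tensor is unstable. Kempf's theorem, which holds for $\SL_n^3$ as well, gives a one-parameter subgroup that takes the tensor to zero and whose three flags are $G_\Phi$-stable. A $G_\Phi$-stable subspace of $L$ is an ideal, so it is a sum of some of the $S_i$. Dually, a stable subspace of $L^*$ is a sum of some of the $S_i^*$. After conjugating within its parabolic subgroup, we may therefore assume that the one-parameter subgroup acts on the three factors of $S_i^*\otimes S_i^*\otimes S_i$ with constant weights $a_i,b_i,c_i$. The bracket of $S_i$ is nonzero, so $a_i+b_i+c_i>0$ for each $i$. This contradicts $\sum_i(a_i+b_i+c_i)\dim S_i=0$. \qed

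\section{Reduction and lifting of semistable Lie algebras}\label{sec-lattices}

In this section $p$ is any prime. Let $K$ be an algebraically closed field of characteristic zero with a valuation $v:K^\times\to\bR$, valuation ring $\cO$, and residue field $k$. A \textit{Lie lattice} in a Lie algebra over $K$ is an $\cO$-subalgebra $\Lambda$ spanned by a $K$-basis. We write $\ov\Lambda=\Lambda\otimes_\cO k$. We let $\disc\Lambda$ be the determinant of the Killing form on a basis of $\Lambda$, which is well defined up to a unit.

\subsection{Comparing two lattices}

The next lemma passes weights from the generic fiber to the special fiber. This is a standard method. For comparisons of stability between the two fibers see \cite[Proposition 4.3]{MP} and \cite[Section 2]{FR}, and for the relation with minimality see \cite{Burnol}.

\begin{Lemma}\label{compare}
Let $\Lambda$ and $\Lambda'$ be Lie lattices in the same semisimple Lie algebra over $K$, and suppose $\ov\Lambda$ is semistable. Then $v(\disc\Lambda')\geq v(\disc\Lambda)$. If equality holds, then for suitable bases the $\SL_n$-orbit closures of the brackets of $\ov\Lambda$ and $\ov{\Lambda'}$ meet.
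\end{Lemma}

\textbf{Proof.}
By the theory of elementary divisors over a valuation ring, there are a basis $x_1,\dots,x_n$ of $\Lambda$ and elements $t_i\in K^\times$ such that the $t_i^{-1}x_i$ form a basis of $\Lambda'$. Put $a_i=v(t_i)$. The subgroup of $\bR$ generated by the $a_i$ is free, so on this subgroup $v$ has a homomorphic section $\sigma$. Multiplying the $t_i$ by units, we may assume $t_i=\sigma(a_i)$.

If $c_{ij}^l$ are the structure constants of $\Lambda$, then those of $\Lambda'$ are
\[
\sigma(a_l-a_i-a_j)\,c_{ij}^l .
\]
Both sets of constants lie in $\cO$. Hence the $a_i$ are admissible weights for $\ov\Lambda$, the $-a_i$ are admissible weights for $\ov{\Lambda'}$, and the two associated graded algebras have the same structure constants. We also have
\[
v(\disc\Lambda')=v(\disc\Lambda)-2\sum a_i .
\]
The inequality now follows from Lemma \ref{weights}(a), and the last assertion from Lemma \ref{weights}(b). \qed

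\subsection{Lattices of minimal discriminant}

Let $\fg_K=\fg_\bZ\otimes K$. Define $\Lambda_\Phi\subset\fg_K$ to be the $\cO$-span of $P^\vee$, of the $e_\alpha/\sqrt2$ for even roots $\alpha$, and of the $e_\alpha$ for all other roots. If $p$ is odd or $\Phi$ has no component of type $B_\ell$, then $\Lambda_\Phi=\fg_\bZ\otimes\cO$.

\begin{Lemma}\label{model}
The lattice $\Lambda_\Phi$ is a Lie lattice, and $\ov\Lambda_\Phi$ is polystable.
\end{Lemma}

\textbf{Proof.}
Closure under the bracket needs to be checked only in type $B_\ell$. Suppose that $\alpha$, $\beta$ and $\alpha+\beta$ are roots. If $\alpha$ and $\beta$ are long, then so is $\alpha+\beta$. If exactly one of them is short, then $\alpha+\beta$ is short. In both cases the structure constant is unchanged by the rescaling. If both are short, then $\alpha+\beta$ is long and $N_{\alpha\beta}=\pm2$, so the new constant is $\pm1$. Finally, for even $\alpha$ we have
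\[
[e_\alpha/\sqrt2,\,e_{-\alpha}/\sqrt2]=\alpha^\vee/2\in P^\vee .
\]

The lattice is graded by $Q$ and is stable under the Chevalley involution. For even $\alpha$ the element $\alpha^\vee/2$ is nonzero in $P^\vee\otimes k$, because it pairs to $1$ with $\alpha$. For the other roots $\alpha^\vee$ is itself nonzero in $P^\vee\otimes k$. Thus conditions (i) and (ii) of Proposition \ref{roots} hold for $\ov\Lambda_\Phi$. Condition (iii) holds as in the proof of Theorem \ref{main}. \qed

\begin{Thm}\label{lattices}
Let $\Lambda$ be a Lie lattice in $\fg_K$.
\begin{enumerate}
\item[(a)] We have $v(\disc\Lambda)\geq v(\disc\Lambda_\Phi)$.
\item[(b)] Equality holds if and only if $\ov\Lambda$ is semistable. In that case the closed orbit in the orbit closure of $\ov\Lambda$ consists of algebras isomorphic to $\ov\Lambda_\Phi$.
\item[(c)] If $p>3$, equality holds if and only if $\Lambda$ is conjugate to $\Lambda_\Phi$ under $\Aut(\fg_K)$.
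\end{enumerate}
\end{Thm}

\textbf{Proof.}
Part (a) follows from Lemmas \ref{compare} and \ref{model}. If $\ov\Lambda$ is semistable, then Lemma \ref{compare} also gives the opposite inequality. If equality holds, then by the same lemma the orbit closure of $\ov\Lambda$ meets the nonzero closed orbit of $\ov\Lambda_\Phi$. That orbit is then the unique closed orbit in the closure, so $\ov\Lambda$ is semistable. This proves (b).

Conjugate lattices have the same discriminant. For the other direction of (c), suppose that $p>3$ and equality holds. By (b) and Theorem \ref{main}, the algebra $\ov\Lambda$ is polystable, so $\ov\Lambda\simeq\fg_\Phi$.

The roots are distinct and nonzero modulo $pQ$. Indeed, normalize each component so that its shortest roots have length $1$. A nonzero vector of $pQ$ then has length at least $5$, while a root or a difference of two roots has length at most $2\sqrt3$. Let $\ell$ be the rank of $\Phi$. We can thus choose $\ov h\in\ov\Lambda$ such that $\ad\ov h$ has the eigenvalue $0$ with multiplicity $\ell$, and all its other eigenvalues are simple.

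Lift $\ov h$ to $h\in\Lambda$. The characteristic polynomial of $\ad h$ splits over $\cO$. Grouping its roots by their residues gives a decomposition of $\Lambda$ into a summand $H$ of rank $\ell$, corresponding to the residue $0$, and eigenspaces of rank one. The generalized null space of $\ad h$ lies in $H\otimes K$ and has dimension at least $\ell$. Hence $h$ is regular, $H\otimes K$ is a Cartan subalgebra, and the other summands lie in its root spaces. After applying an automorphism of $\fg_K$, we have
\[
\Lambda=H\oplus\bigoplus_{\alpha\in\Phi}\cO\,t_\alpha e_\alpha,\qquad H\subset P^\vee\otimes K,\quad t_\alpha\in K^\times .
\]

The roots take integral values on $H$, so $H\subset P^\vee\otimes\cO$. Since $t_\alpha t_{-\alpha}\alpha^\vee\in H$ and $p\neq2$, we get $v(t_\alpha)+v(t_{-\alpha})\geq0$. Equality of the discriminants now forces $H=P^\vee\otimes\cO$ and $v(t_{-\alpha})=-v(t_\alpha)$ for all $\alpha$.

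The $N_{\alpha\beta}$ are units, so $v(t_\alpha)+v(t_\beta)\geq v(t_{\alpha+\beta})$ whenever $\alpha+\beta\in\Phi$. Applying this also to $-\alpha$ and $-\beta$ gives equality. By induction on the height, $\alpha\mapsto v(t_\alpha)$ is the restriction of a homomorphism on $Q$. The element of the adjoint torus on which each simple root $\alpha$ has the value $t_\alpha$ therefore takes $\Lambda_\Phi$ to $\Lambda$. \qed

\medskip
We say that a Lie algebra $L$ over $k$ \textit{lifts to characteristic zero} if $L\simeq\ov\Lambda$ for a Lie lattice $\Lambda$ in some Lie algebra over some field $K$ as above.

\begin{Cor}\label{lifting}
For every $p$, a polystable Lie algebra lifts to characteristic zero if and only if it is isomorphic to some $\ov\Lambda_\Phi$. In particular, for $p>3$ the points of $M_n$ that lift are exactly the isolated points with $j=0$ in Corollary \ref{moduli}.
\end{Cor}

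\textbf{Proof.}
Suppose $\ov\Lambda$ is polystable. If $I$ is an abelian ideal of $\Lambda\otimes K$, then $I\cap\Lambda$ is a direct summand of $\Lambda$, and it reduces to an abelian ideal of the same dimension. By Remark \ref{abelian} we have $I=0$. Thus $\Lambda\otimes K$ is semisimple, and Theorem \ref{lattices}(b) applies. The converse is clear. \qed

\subsection{Discriminants of Lie rings}

For an irreducible root system $\Phi$ with $n=\dim\fg_\Phi$, define $D(\Phi)$ by the following table. For general $\Phi$, let $D(\Phi)$ be the product over the components.
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
\Phi&D(\Phi)&\Phi&D(\Phi)\\ \hline
A_\ell\ (\ell\geq2)&(2\ell+2)^n/(\ell+1)&E_6&24^{78}/3\\
B_\ell\ (\ell\geq1)&(4\ell-2)^n&E_7&36^{133}/2\\
C_\ell\ (\ell\geq3)&(2\ell+2)^n\,2^{2\ell^2-\ell-2}&E_8&60^{248}\\
D_\ell\ (\ell\geq4)&(4\ell-4)^n/4&F_4&18^{52}\,2^{26}\\
&&G_2&8^{14}\,3^7
\end{array}
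\]

\begin{Cor}\label{discriminant}
Let $R$ be a Lie ring, free of finite rank over $\bZ$, such that $R\otimes\bC$ is semisimple of type $\Phi$. Then the discriminant of the Killing form of $R$ is divisible by $D(\Phi)$. For each $\Phi$ there is such a ring with discriminant $\pm D(\Phi)$.
\end{Cor}

\textbf{Proof.}
We first recall the Killing form $\kappa$ of $\fg_\bZ$ for irreducible $\Phi$ (compare \cite{GN}). Let $h^\vee$ be the dual Coxeter number, and let $c_\alpha$ be the squared length of a long root divided by that of $\alpha$. We take $c_\alpha=1$ if all roots have the same length. Then
\[
\kappa(e_\alpha,e_{-\alpha})=2h^\vee c_\alpha,\qquad
\kappa(\alpha^\vee,\beta^\vee)=2h^\vee c_\alpha\langle\alpha,\beta^\vee\rangle .
\]
The Cartan matrix has determinant $f=[P^\vee:Q^\vee]$, so
\[
|\disc\fg_\bZ|=\frac{(2h^\vee)^n}{f}\prod_{\alpha\in\Phi}c_\alpha\prod_{\alpha\text{ simple}}c_\alpha .
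\]
Outside type $B_\ell$ this is the entry in the table. In type $B_\ell$ it equals $4^\ell(4\ell-2)^n$, and rescaling the $2\ell$ short root vectors by $1/\sqrt2$ divides it by $4^\ell$. Hence $v(\disc\Lambda_\Phi)=v(D(\Phi))$ for every $\Phi$. The divisibility follows by applying Theorem \ref{lattices}(a) to $R\otimes\cO$ with $K=\ov\bQ_p$, for each prime $p$.

The value $D(\Phi)$ is attained by $\fg_\bZ$ in each irreducible type other than $B_\ell$. In type $B_\ell$ we use the skew-symmetric integer matrices of size $2\ell+1$. Their Killing form is $(2\ell-1)\operatorname{tr}(xy)$, whose matrix in the standard basis is $-(4\ell-2)$ times the identity. For reducible $\Phi$ we take a direct sum. \qed

\section{Small primes: examples for $p=2$ and $p=3$}\label{sec-examples}

The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) of Theorem \ref{main} hold for all $p$. We now show that the theorem as a whole fails for both small primes.

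\subsection{An unstable algebra without sandwiches}

Let $p=2$ and $S=\ov\Lambda_{B_1}$. This algebra has a basis $e,h,f$ with
\[
[h,e]=e,\qquad[h,f]=f,\qquad[e,f]=h .
\]
It is polystable and perfect. The only three-dimensional algebra as in Theorem \ref{main}(d) is $\mathfrak{pgl}_2$, which is solvable. So that list is incomplete.

Put $E=(\ad e)^2$ and $F=(\ad f)^2$. These are derivations of $S$. We have $Ef=e$ and $Fe=f$, and each of $E$ and $F$ kills the other two basis vectors. Hence $[E,F]=\ad h$. Identifying $S$ with $\ad S$, we obtain a subalgebra
\[
\fd=kF\oplus kf\oplus kh\oplus ke\oplus kE\subset\Der S
\]
with $[\fd,\fd]=S$. It is graded, with the five summands in degrees $-2,-1,0,1,2$. The automorphism of $S$ that exchanges $e$ and $f$ also exchanges $E$ and $F$. By Proposition \ref{roots}, $\fd$ is polystable.

Since $(\ad E)^2=\ad(E^2)=0$, this shows that the second condition in the definition of a sandwich cannot be dropped from Proposition \ref{sandwich}. The converse of that proposition fails as well.

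\begin{Prop}
Let $p=2$, and let $L\subset\fd\oplus\fd$ be spanned by $S\oplus S$, $(E,0)$, $(0,E)$ and $(F,F)$. Then $L$ is an unstable Lie algebra that contains no sandwich.
\end{Prop}

\textbf{Proof.}
The space $L$ contains the derived algebra of $\fd\oplus\fd$, so it is a subalgebra. It is graded, and the degrees of a homogeneous basis have sum $2+2-2>0$. By Lemma \ref{weights}(a) it is unstable.

Both projections $L\to\fd$ are surjective. A sandwich in $L$ would have a nonzero projection, and this would be a sandwich in $\fd$. That is impossible by Proposition \ref{sandwich}. \qed

\subsection{A closed orbit inside $G_2$}

Let $p=3$ and $\Phi=G_2$. The vectors $e_\beta$ and $\beta^\vee$, for $\beta$ short, span an ideal $I$ of dimension $7$ in $\fg_\Phi$ (\cite{Hogeweij}). Fix a long root $\alpha$ and put
\[
L=I+(P^\vee\otimes k)+ke_\alpha+ke_{-\alpha}.
\]

\begin{Prop}
The space $L$ is a polystable Lie algebra of dimension $10$ that is not of the form in Theorem \ref{main}(d).
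\end{Prop}

\textbf{Proof.}
It is the sum of an ideal and a subalgebra, and it is stable under the maximal torus and the Chevalley involution. The short roots generate $Q$, so no nonzero element of $P^\vee\otimes k$ acts nilpotently on $I$. Thus $L$ is polystable by Proposition \ref{roots}.

The centralizer of $I$ in $L$ is a sum of weight spaces, and we have just seen that its zero weight space is trivial. For a short root $\beta$ we have $[e_\beta,e_{-\beta}]\neq0$. For $\gamma=\pm\alpha$ there is a short root $\beta$ with $N_{\gamma\beta}=\pm1$. Hence $I$ is a proper nonzero ideal with zero centralizer.

In characteristic $3$, the only ten-dimensional algebras as in (d) are the simple algebra $\fg_{B_2}$ and the sum $\mathfrak{sl}_2\oplus\mathfrak{psl}_3$ of two simple algebras. Neither has such an ideal. \qed

\end{document}
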